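\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\rB}{{\mathrm B}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\hG}{{\widehat G}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\kb}{{\bar k}}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
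\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[A Bogomolov formula for quotients]{A Bogomolov formula for quotients of rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the unramified Brauer group of the quotient of a rational variety by a finite group, or by any linear algebraic group, through commutators in an extension of the group by the N\'eron--Severi torus. For compactifications of homogeneous spaces with connected stabilizers, it is the Bogomolov multiplier of this extension.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Consider a generically free action of a finite group $G$ on a smooth projective rational variety $V$, over a field $k$ of characteristic zero which, for the moment, is algebraically closed. The unramified Brauer group of
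\[ K=k(V)^G \]
is a basic obstruction to the stable rationality of $V/G$; see \cite{CTS}. It lies in the Brauer group of the stack $[V/G]$, and the difficulty is to single it out there. With $\cB_G$ the set of bicyclic subgroups of $G$, one has
\begin{equation}
\label{eqn.bicyclic}
\Br_\nr(K)=\ker\Big(\Br([V/G])\to\bigoplus_{A\in\cB_G}\Br([V/A])\Big)
\end{equation}
in each of the following situations.
\begin{itemize}
\item[(1)] $V$ compactifies a linear representation (Bogomolov \cite{Bog}).
\item[(2)] $V$ is toric and $G$ acts by group automorphisms of the torus (Saltman \cite{Saltman}, Barge \cite{Barge}).
\item[(3)] $V$ is a projective space, a Grassmannian, or a variety of flags in a vector space (Kresch and Tschinkel \cite{KT}).
\end{itemize}
For other $V$, the main result of \cite{KT} is a procedure: one destackifies $[V/G]$, and computes residues of cocycles with values in $k(V)^\times$ along the resulting divisors. Loughran and Santens \cite{LS} have since shown that on a smooth proper Deligne--Mumford stack it suffices to take residues along the components of the cyclotomic inertia stack. They make this explicit for $BG$, also over nonclosed fields.

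Here we give a formula of Bogomolov's type for every rational $V$. Let $Y\to V$ be the universal torsor, under the N\'eron--Severi torus $T$. The lifts to $Y$ of the elements of $G$ form an extension
\[ 1\to T\to\hG\to G\to 1. \]
Let $\Ext(\hG)$ be the group of central extensions of $\hG$ by $\G_m$. Call a finite subgroup of $\hG$ \emph{admissible} if it is generated by commuting elements $g$, $h$ such that $h$ maps some connected component of the fixed locus $Y^g$ to itself. The main result (Theorem \ref{thm.main}) is
\begin{equation}
\label{eqn.main}
\Br_\nr(K)\cong\ker\Big(\Ext(\hG)\to\prod_{A\text{ admissible}}\rH^2(A,\Q/\Z)\Big).
\end{equation}
No blow-ups and no cocycles in function fields are needed, and the conditions reduce to a finite list. The formula remains true when $G$ is an arbitrary linear algebraic group, so that $[V/G]$ need not be separated or Deligne--Mumford. We prove it over any field of characteristic zero, where $h$ also has a Galois component.

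The second result removes the fixed loci. If $V$ is an equivariant compactification of a homogeneous space of a connected linear group, with connected stabilizers, then for any generically free action
\begin{equation}
\label{eqn.homog}
\Br_\nr(K)\cong\rB_0(\hG),
\end{equation}
the Bogomolov multiplier of $\hG$ (Theorem \ref{thm.homog}). This covers (1)--(3), all generalized flag varieties, and all actions on toric varieties. It fails for general rational $V$ (Example \ref{exa.sharp}). We draw three consequences.
\begin{itemize}
\item We obtain the full unramified Brauer group of homogeneous spaces with a rational point and arbitrary stabilizer, and of double coset spaces (Corollary \ref{cor.cosets}). Earlier formulas treat connected stabilizers \cite{BDH}, \cite{Dhillon}, finite stabilizers in simply connected groups \cite{LAfinite}, or the algebraic part \cite{LAalg}.
\item Formula \eqref{eqn.bicyclic} holds for the flag varieties of every simple group. It fails for an action of $(\Z/4\Z)^2$ on $(\PP^1)^4$, and we give the formula that replaces it (Section \ref{sec.flag}).
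\item We compute the unramified Brauer group of $\overline{\cM}_{0,n}/G$ for all $G\subset\fS_n$. For a dihedral group of order $8$ in $\fS_{10}$, the quotient is not stably rational (Section \ref{sec.M0n}).
\end{itemize}

Sections \ref{sec.gen} and \ref{sec.Bomu} are preparatory. The ramification criterion of Section \ref{sec.stack} takes the use of root stacks and cyclotomic inertia from \cite{LS}; for finite $G$ it can be deduced from \cite[Thm.\ 5.19]{LS}. Formulas \eqref{eqn.main} and \eqref{eqn.homog} are proved in Sections \ref{sec.formula} and \ref{sec.homog}.

\section{Generalities}
\label{sec.gen}

From now on $k$ is any field of characteristic zero, and a bar denotes base change to an algebraic closure $\kb$. Varieties are quasi-projective and geometrically integral. Algebraic groups are linear and may be disconnected. We write $\Br$ for $\rH^2(-,\G_m)$. If $\Gamma$ acts on $Y$ and $P$ is a $\Gamma$-torsor over a field $F\supset k$, then ${}^PY$ is the twist of $Y$ by $P$. An $F$-point of $[Y/\Gamma]$ is thus a torsor $P$ together with an $F$-point of ${}^PY$.

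\subsection*{Central extensions}
Let $\Ext(\Gamma)$ be the group of classes of central extensions of algebraic $k$-groups
\[ 1\to\G_m\to E\to\Gamma\to 1. \]
Such an extension gives a $\G_m$-gerbe $BE\to B\Gamma$, trivial at the base point. Conversely, a $\G_m$-gerbe that is trivial there has a $k$-point above the base point, unique up to isomorphism by Hilbert's Theorem 90, whose automorphism group is such an extension. Hence
\[ \Br(B\Gamma)=\Br(k)\oplus\Ext(\Gamma). \]
If $\Gamma$ acts on $Y$, we let $\alpha_E\in\Br([Y/\Gamma])$ be the pullback of the class of $E$. It is the class of the gerbe $[Y/E]\to[Y/\Gamma]$. For $k=\kb$ and $\Gamma$ finite, $\Ext(\Gamma)=\rH^2(\Gamma,k^\times)\cong\rH^2(\Gamma,\Q/\Z)$, which we abbreviate to $\rH^2(\Gamma)$.

\subsection*{Unramified classes}
A \emph{test field} is a field $\kappa((t))$, where $\kappa\supset k$ has cohomological dimension $\cd\kappa\le1$. For a quotient stack $\cX$, let $\Br_\nr(\cX)$ be the group of classes in $\Br(\cX)$ that vanish at all points with values in test fields. We call these classes \emph{unramified}. They include the constant classes, since $\Br(\kappa)=0$.

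We use the following fact twice.
\begin{itemize}
\item[($*$)] A nonzero character $\chi$ of the absolute Galois group of a field $\kappa_0\supset k$ stays nonzero over some extension $\kappa$ with $\cd\kappa\le1$.
\end{itemize}
To see this, first pass to the function field of the conic $x^2+y^2=-1$, which is a regular extension and is not formally real. Then take the fixed field of a Galois automorphism on which $\chi$ is nonzero. Its absolute Galois group is procyclic and torsion-free.

Given $\Gamma$, choose an invariant open subset $U$ of a representation, with complement of codimension at least $2$, on which $\Gamma$ acts freely. For a smooth quasi-projective $\Gamma$-scheme $Y$, we may arrange that
\[ Y_U=(Y\times U)/\Gamma \]
is a smooth quasi-projective scheme, cf.\ \cite{EG}. Every point of $[Y/\Gamma]$ with values in a field lifts to $Y_U$, because a twist of $U$ is dense and open in a vector space.

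The next lemma is a version of a standard valuative criterion, cf.\ \cite[\S 10.5]{CTSk}.

\begin{lemm}
\label{lem.test}
Let $\Gamma$ act generically freely on a smooth variety $Y$, and put $K=k(Y)^\Gamma$. Then $\Br([Y/\Gamma])\to\Br(K)$ is injective and identifies $\Br_\nr([Y/\Gamma])$ with $\Br_\nr(K)$.
\end{lemm}

\begin{proof}
For smooth $S$ and $q\le2$ we have $\rH^q(S,\G_m)=\rH^q(S\times U,\G_m)$, by homotopy invariance and purity. The descent spectral sequence
\begin{equation}
\label{eqn.descent}
\mathrm{E}_1^{p,q}=\rH^q(\Gamma^p\times Y,\G_m)\Rightarrow\rH^{p+q}([Y/\Gamma],\G_m)
\end{equation}
then gives $\Br([Y/\Gamma])=\Br(Y_U)\subset\Br(k(Y_U))$. By the no-name lemma, $k(Y_U)$ is purely transcendental over $K$. So $\Br(K)$ injects into $\Br(k(Y_U))$, and the two fields have the same unramified Brauer group. Since points lift to $Y_U$, it remains to show that $\Br_\nr(Y_U)=\Br(X)$ for a smooth projective compactification $X$ of $Y_U$.

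A $\kappa((t))$-point of $X$ extends to $\kappa[[t]]$, and $\Br(\kappa[[t]])=\Br(\kappa)=0$. This gives one inclusion. For the other, suppose that a class in $\Br(Y_U)$ has nonzero residue along a divisor of $X$, with function field $\kappa_0$. The completion of $k(X)$ along this divisor is $k$-isomorphic to $\kappa_0((t))$. By ($*$), the class stays nonzero over some test field $\kappa((t))$.
\end{proof}

\subsection*{Reduction to finite groups}
Every algebraic $k$-group has a finite $k$-subgroup that meets all of its geometric components \cite[Thm.\ 1.1]{Brion}. The following is a variant of a theorem of Chernousov, Gille, and Reichstein \cite{CGR}.

\begin{lemm}
\label{lem.finite}
Every torsor $P$ under an algebraic $k$-group $G$, over a field $F\supset k$, is induced from a torsor under a finite $k$-subgroup of $G$.
\end{lemm}

\begin{proof}
By the Levi decomposition and the triviality of torsors under unipotent groups, we may assume $G$ reductive. Let $N$ be the normalizer of a maximal torus $T_0$ of $G$. Then ${}^P(G/N)$ is the variety of maximal tori of ${}^PG$. It has an $F$-point, so we may assume $G=N$.

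Write $N=T_0S_0$ with $S_0$ finite, and put $T_1=T_0/(T_0\cap S_0)$. Then ${}^P(N/S_0)$ is a torsor under the torus ${}^PT_1$, of some finite order $m$. The group $S$ generated by $S_0$ and the preimage of $T_1[m]$ in $T_0$ is finite. The twist ${}^P(N/S)$ is the pushforward of ${}^P(N/S_0)$ under multiplication by $m$. So it has an $F$-point, and $P$ reduces to $S$.
\end{proof}

\subsection*{Universal torsors}
Let $V$ be a smooth projective variety with $\Pic(\overline V)$ free of finite rank, and let $T$ be the $k$-torus with this character group. If $V(k)\neq\emptyset$, then there is a universal torsor $Y\to V$ under $T$. For any universal torsor,
\begin{equation}
\label{eqn.acyclic}
\kb[Y]^\times=\kb^\times,\qquad\Pic(\overline Y)=0;
\end{equation}
see \cite[\S 2]{descente}. We fix one.

An algebraic group $G$ acting on $V$ acts on $\Pic(\overline V)$, hence on $T$. Let $\hG$ be the group of pairs $(\sigma,g)$, with $\sigma\in G$ and $g$ an automorphism of $Y$ covering $\sigma$, such that $g(ty)=\sigma(t)g(y)$ for $t\in T$; cf.\ \cite{HT}. The Picard scheme of $V$ is \'etale, so lifts exist \'etale locally on $G$. Two lifts differ by an element of $T$, since $V$ is projective. Thus $\hG$ is a $T$-torsor over $G$, hence a linear algebraic group, and
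\[ 1\to T\to\hG\to G\to1,\qquad [Y/\hG]\cong[V/G]. \]
The stabilizer in $\hG$ of a point of $Y$ maps isomorphically to the stabilizer in $G$ of its image in $V$. For $A\subset G$, the group $\hA$ is the preimage of $A$ in $\hG$.

\section{Bogomolov multiplier}
\label{sec.Bomu}

Let $\Gamma$ act on a smooth variety $Y$, and let $E\in\Ext(\Gamma)$. The group
\[ \Gamma^\natural=\Gamma(\kb)\rtimes\Gal(\kb/k) \]
acts on $Y(\kb)$. It also acts, by conjugation and transport of structure, on the $\kb$-homomorphisms from $\mu_n$ to $\Gamma$ and to $E$. The lifts to $E$ of a homomorphism $\phi\colon\mu_n\to\overline\Gamma$ form a torsor under $\Hom(\mu_n,\G_m)=\Z/n\Z$, and $\Gamma^\natural$ acts trivially on the latter group. So an element $\eta\in\Gamma^\natural$ that fixes $\phi$ translates its lifts by some
\[ c_E(\phi,\eta)\in\Z/n\Z. \]
The pair $(\phi,\eta)$ is \emph{admissible} if $\eta$ fixes $\phi$ and maps some connected component of $\overline Y^\phi$ to itself. We define
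\[ \rB_0(\Gamma,Y)=\{E\in\Ext(\Gamma)\mid c_E(\phi,\eta)=0\text{ for all admissible }(\phi,\eta)\}, \]
where $n$ ranges over all positive integers. The \emph{Bogomolov multiplier} $\rB_0(\Gamma)$ is the case where $Y$ is a point.

For the rest of this section, $k=\kb$. For commuting $g,h\in\Gamma$, let $[g,h]_E\in k^\times$ be the commutator of lifts to $E$. If $g=\phi(\zeta)$ for a generator $\zeta$ of $\mu_n$, then $\zeta^{c_E(\phi,h)}=[h,g]_E$.

Taking determinants in a representation of $E$ on which $\G_m$ acts with a nonzero weight, we see that all $[g,h]_E$ lie in a finite group. So $[g,h]_E$ depends only on the component of $h$ in the centralizer $Z(g)$. The same is true of admissibility, and every component contains an element of finite order. Finally, a central extension of an abelian group by $k^\times$ is determined by its commutator pairing. Therefore
\begin{equation}
\label{eqn.B0closed}
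\rB_0(\Gamma,Y)=\ker\Big(\Ext(\Gamma)\to\prod_A\rH^2(A)\Big),
\end{equation}
where $A=\langle g,h\rangle$ runs over the finite subgroups with $gh=hg$ and $h$ preserving a component of $Y^g$.

Replacing first $h$ and then $g$ by elements of finite order, we also find that $E\in\rB_0(\Gamma)$ if and only if $[g,h]_E=1$ for \emph{all} commuting $g$, $h$. In particular, $\rB_0$ is contravariant in $\Gamma$, and it is the usual multiplier when $\Gamma$ is finite.

The next two lemmas adapt results of Bogomolov \cite[Lemma 4.9]{Bog} and Barge \cite{Barge} on finite groups; see also \cite[\S 3]{KT}.

\begin{lemm}
\label{lem.cyclic}
If $\Gamma$ has a closed abelian normal subgroup $D$ with finite cyclic quotient, then $\rB_0(\Gamma)=0$.
\end{lemm}

\begin{proof}
Let $E\in\rB_0(\Gamma)$. The preimage $D'\subset E$ of $D$ is abelian. Let $a\in E$ generate $E/D'$. The map $d\mapsto[a,d]$ is an endomorphism of $D'$, whose image $N$ is normal in $E$, with $E/N$ abelian. If $[a,d]\in\G_m$, then the images of $a$ and $d$ in $\Gamma$ commute, so $[a,d]=1$. Thus $\G_m$ embeds in the commutative group $E/N$. Its identity character therefore extends to $E$, and $E$ splits.
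\end{proof}

\begin{lemm}
\label{lem.split}
Let a finite group $G$ act on a torus $T$ with character lattice $M$. Then $\Ext(T\rtimes G)\cong\rH^2(G)\oplus\rH^1(G,M)$, and
\[ \rB_0(T\rtimes G)\cong\rB_0(G)\oplus\ker\Big(\rH^1(G,M)\to\bigoplus_{A\in\cB_G}\rH^1(A,M)\Big). \]
\end{lemm}

\begin{proof}
Since $G$ is a retract of $T\rtimes G$, it suffices to consider extensions $E$ that split over $G$. These have the form $T'\rtimes G$, where $T'$ is the torus dual to an extension of $G$-lattices $0\to M\to M'\to\Z\to0$. They are classified by the class $\xi\in\rH^1(G,M)$ of this extension.

Put $\Lambda=\Z^2$. A commuting pair in $T\rtimes G$ is a homomorphism $\rho\colon\Lambda\to G$ together with a $1$-cocycle $c$ of $\Lambda$ in $T(k)$. It has commuting lifts if and only if $c$ lifts to a cocycle in $T'(k)$, that is, if and only if
\[ c\cup\rho^*\xi=0\quad\text{in }\rH^2(\Lambda,k^\times)=k^\times. \]
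Poincar\'e duality for $\Lambda$ identifies $\rH^1(\Lambda,T(k))$ with $\Hom(\rH^1(\Lambda,M),k^\times)$. So this holds for all $c$ exactly when $\rho^*\xi=0$. Inflation is injective in degree $1$, so the last condition says that $\xi$ vanishes on $\rho(\Lambda)$.
\end{proof}

\section{Brauer group of the quotient stack}
\label{sec.stack}

Again $k$ is any field of characteristic zero.

\begin{lemm}
\label{lem.Br}
Let $\Gamma$ act on a smooth variety $Y$ satisfying \eqref{eqn.acyclic}. Then pullback is an isomorphism
\[ \Br(B\Gamma)\cong\ker\big(\Br([Y/\Gamma])\to\Br(\overline Y)\big). \]
\end{lemm}

\begin{proof}
The geometric components of $\Gamma^p$ are rational. By \eqref{eqn.acyclic} and \cite[Lemmes 6.5, 6.6]{Sansuc}, the map
\[ \rH^q(\Gamma^p,\G_m)\to\rH^q(\Gamma^p\times Y,\G_m),\qquad q=0,1, \]
is bijective over $\kb$. By the Hochschild--Serre spectral sequence it is bijective over $k$. So the rows $q=0,1$ of \eqref{eqn.descent} are the same for $Y$ as for a point. These rows determine the kernel of the edge map in degree $2$, and hence
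\[ \Ext(\Gamma)\cong\ker\big(\Br([Y/\Gamma])\to\Br(Y)\big). \]
It remains to note that $\ker(\Br(Y)\to\Br(\overline Y))=\Br(k)$, again by \eqref{eqn.acyclic} and Hochschild--Serre.
\end{proof}

\subsection*{Root stacks}
Let $F=\kappa((t))$ be a test field. The root stack
\[ \cR_n=[\Spec\kappa[[t^{1/n}]]/\mu_n] \]
has an open point $j\colon\Spec F\to\cR_n$ and a closed substack $i\colon B\mu_{n,\kappa}\to\cR_n$. The morphism $i$ has a retraction $r\colon\cR_n\to B\mu_{n,\kappa}$.

On Brauer groups, $i^*$ is bijective and $j^*$ is injective. To see this, let $R=\bar\kappa\otimes_\kappa\kappa[[t^{1/n}]]$, a strictly henselian ring with fraction field $L_n$, and put
\[ \Delta=\Gal(L_n/F)=\mu_n(\bar\kappa)\rtimes\Gal(\bar\kappa/\kappa). \]
The covers $\Spec R\to\cR_n$ and $\Spec\bar\kappa\to B\mu_{n,\kappa}$ are Galois with group $\Delta$. So
\[ \Br(\cR_n)=\rH^2(\Delta,R^\times),\qquad\Br(B\mu_{n,\kappa})=\rH^2(\Delta,\bar\kappa^\times). \]
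These groups agree, because the kernel of $R^\times\to\bar\kappa^\times$ is uniquely divisible. The first injects into $\rH^2(\Delta,L_n^\times)\subset\Br(F)$, because $\rH^1(\Delta,\Z)=0$.

\begin{lemm}
\label{lem.root}
Let an algebraic group $G$ act on a projective variety $V$. A class $\alpha\in\Br([V/G])$ is unramified if and only if $f^*\alpha=0$ for all $k$-morphisms
\[ f\colon B\mu_{n,\kappa}\to[V/G],\qquad n\ge1,\quad\cd\kappa\le1. \]
\end{lemm}

\begin{proof}
If $\alpha$ is unramified, then $j^*r^*f^*\alpha=0$. So $f^*\alpha=0$, as $j^*$ and $r^*$ are injective.

For the converse, let $x$ be a point of $[V/G]$ over a test field $F$. By Lemma \ref{lem.finite}, the underlying torsor is induced from a finite $k$-subgroup $S\subset G$. The union of the fields $L_n$ is algebraically closed. So for a suitable $n$ the torsor is given by a cocycle
\[ z\colon\Delta\to S(\kb)\subset G(R), \]
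and $x$ is given by $v\in V(L_n)$ with $z_\delta\cdot\delta(v)=v$ for all $\delta\in\Delta$. As $V$ is projective, $v\in V(R)$. Thus $(z,v)$ defines a morphism $\tilde x\colon\cR_n\to[V/G]$ extending $x$. By assumption $i^*\tilde x^*\alpha=0$. Hence $\tilde x^*\alpha=0$, and $x^*\alpha=0$.
\end{proof}

\subsection*{Ramification of a central extension}

\begin{prop}
\label{prop.criterion}
Let $\Gamma$ act on a smooth variety $Y$. Suppose that $[Y/\Gamma]\cong[V/G]$ for some algebraic group $G$ acting on a projective variety $V$. Then, for $E\in\Ext(\Gamma)$, the class $\alpha_E\in\Br([Y/\Gamma])$ is unramified if and only if $E\in\rB_0(\Gamma,Y)$.
\end{prop}

\begin{proof}
Fix $n$. The scheme $\underline{\Hom}(\mu_n,\Gamma)$ is smooth and affine. Over $\kb$ it is a finite disjoint union of conjugacy classes, by the rigidity of homomorphisms from a finite group. Let $I\subset\underline{\Hom}(\mu_n,\Gamma)\times Y$ be the scheme of pairs $(\phi,y)$ with $y$ fixed by $\phi$. Then
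\begin{equation}
\label{eqn.inertia}
\overline I=\coprod_\phi\overline\Gamma\times^{Z(\phi)}\overline Y^\phi,
\end{equation}
with $\phi$ running over representatives of the conjugacy classes. In particular, $I$ is smooth. Let $J\to I$ be the pullback of
\[ \underline{\Hom}(\mu_n,E)\to\underline{\Hom}(\mu_n,\Gamma). \]
It is a $\Gamma$-equivariant $\Z/n\Z$-torsor. By Lemma \ref{lem.root}, it suffices to prove that the following are equivalent, where $\kappa$ ranges over the extensions of $k$ with $\cd\kappa\le1$.
\begin{itemize}
\item[(a)] $f^*\alpha_E=0$ for all $f\colon B\mu_{n,\kappa}\to[Y/\Gamma]$.
\item[(b)] The torsor $[J/\Gamma]\to[I/\Gamma]$ is trivial at all $\kappa$-points.
\item[(c)] $J\to I$ has a $\Gamma$-equivariant section over $k$.
\item[(d)] $c_E(\phi,\eta)=0$ for all admissible pairs with $\phi\colon\mu_n\to\overline\Gamma$.
\end{itemize}

(a)$\Leftrightarrow$(b). A morphism $f$ consists of a $\Gamma$-torsor $P$ over $\kappa$, a point $y\in{}^PY(\kappa)$, and a $\kappa$-homomorphism $\phi\colon\mu_n\to{}^P\Gamma$ fixing $y$. In other words, it is a $\kappa$-point of $[I/\Gamma]$. The class $f^*\alpha_E$ vanishes exactly when $f$ lifts to $[Y/E]$. Since $\Br(\kappa)=0$, the torsor $P$ lifts to an $E$-torsor. This lift is unique up to isomorphism by Hilbert's Theorem 90, and its automorphism group is ${}^PE$, the twist for the conjugation action. So $f$ lifts if and only if $\phi$ lifts to a $\kappa$-homomorphism $\mu_n\to{}^PE$. This says that $(\phi,y)$ lifts to ${}^PJ(\kappa)$.

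(b)$\Leftrightarrow$(c). Clearly (c) implies (b). Assume (b). By ($*$), the torsor $J_U\to I_U$ is trivial at the generic points of $I_U$. As $I_U$ is smooth, it is trivial. A section gives an equivariant morphism $I\times U\to J$ over $I$. This factors through $I$, because $J\to I$ is finite \'etale and $U$ is geometrically connected.

(c)$\Leftrightarrow$(d). A section is constant on $\{\phi\}\times C$, for every connected component $C$ of $\overline Y^\phi$. By \eqref{eqn.inertia} and Galois descent, giving a section as in (c) amounts to choosing a lift of $\phi$ for every pair $(\phi,C)$, in a $\Gamma^\natural$-equivariant way. Such a choice exists if and only if the stabilizer in $\Gamma^\natural$ of each $(\phi,C)$ fixes a lift of $\phi$. This is (d).
\end{proof}

Taking $Y$ to be a point, we obtain, for every algebraic group $\Gamma$,
\begin{equation}
\label{eqn.BGamma}
\Br_\nr(B\Gamma)=\Br(k)\oplus\rB_0(\Gamma).
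\end{equation}

\section{General formula}
\label{sec.formula}

\begin{theo}
\label{thm.main}
Let $V$ be a smooth projective variety over a field $k$ of characteristic zero, with $V(k)\ne\emptyset$, $\Pic(\overline V)$ free of finite rank, and $\Br(\overline V)=0$. These conditions hold, in particular, if $V$ is rational. Let a linear algebraic group $G$ act generically freely on $V$, and let $\hG$ be its lift to a universal torsor $Y$. Then
\begin{align*}
\Br([V/G])&\cong\Br(k)\oplus\Ext(\hG),\\
\Br_\nr(k(V)^G)&\cong\Br(k)\oplus\rB_0(\hG,Y).
\end{align*}
For algebraically closed $k$, the second isomorphism is \eqref{eqn.main}.
\end{theo}

\begin{proof}
We have $[V/G]\cong[Y/\hG]$, and the map $\Br([V/G])\to\Br(\overline Y)$ factors through $\Br(\overline V)=0$. So Lemma \ref{lem.Br} gives the first isomorphism. Constant classes are unramified. The second isomorphism therefore follows from Lemma \ref{lem.test} and Proposition \ref{prop.criterion}. The last assertion is \eqref{eqn.B0closed}.
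\end{proof}

\subsection*{Finite groups}
Suppose that $k=\kb$ and $G$ is finite. We explain why only finitely many pairs need to be tested.

Let $\sigma\in G$, and let $C$ be a component of $V^\sigma$. Each $y\in Y|_C$ is fixed by a unique lift $g_y$ of $\sigma$, and $g_y$ has the same order as $\sigma$. Since $Y|_C$ is connected, rigidity shows that the $g_y$ form a single $T$-conjugacy class. For $g$ in this class,
\[ Y^g|_C\to C \]
is a torsor under $T^\sigma$. So it is enough to take one element $g$ for each pair $(\sigma,C)$, and to let $h$ run through the finite group $\pi_0(Z(g))$.

We also recall from \cite[\S 2]{KT} the exact sequence
\begin{equation}
\label{eqn.basic}
\Pic(V)^G\to\rH^2(G)\to\Br([V/G])\to\rH^1(G,\Pic(V)).
\end{equation}
The first map sends a line bundle to the obstruction to linearizing it, and its image is the Amitsur group $\Am(V,G)$. The second is the inflation $\Ext(G)\to\Ext(\hG)$. If $\rH^1(G,\Pic(V))=0$, for instance in Picard rank one, the torsor can be dispensed with. Proposition \ref{prop.criterion}, applied to $V$ itself, then gives
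\[ \Br_\nr(k(V)^G)\cong\rB_0(G,V)/\Am(V,G). \]

\begin{exam}
\label{exa.prime}
Let $k=\kb$, let $V$ be rational, and let $G=\langle\sigma\rangle$ have prime order $p$. Then
\[ \Br_\nr(k(V)^G)\cong\ker\Big(\rH^1(G,\Pic(V))\to\bigoplus_{C\in\pi_0(V^G)}\Pic(C)\Big), \]
where a class is represented by a line bundle $L$ of trivial norm and is sent to the restrictions $L|_C$.

Indeed, $V^G\ne\emptyset$ by the holomorphic Lefschetz formula, so $\hG=T\rtimes G$. Put $M=\Pic(V)$. By Lemma \ref{lem.split}, $\Ext(\hG)=\rH^1(G,M)$, the torsion subgroup of the character group $M/(\sigma-1)M$ of $T^G$. Let $\xi$ be the character given by $L$, and $E$ the corresponding extension. For a lift $g$ of $\sigma$ we have $Z(g)=T^G\langle g\rangle$, and $[g,t]_E=\xi(t)^{\pm1}$ for $t\in T^G$.

The condition attached to $C$ is thus that $\xi$ vanish on the stabilizer of a component of the $T^G$-torsor $Y^g|_C$. Equivalently, the $\mu_p$-torsor over $C$ induced by $\xi$ is trivial. Its class in $\rH^1(C,\mu_p)=\Pic(C)[p]$ is that of $L|_C$, up to sign.
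\end{exam}

\section{Homogeneous spaces}
\label{sec.homog}

We use a theorem of Borovoi, Colliot-Th\'el\`ene, and Skorobogatov \cite[Thm.\ 3.8]{BCS}. It concerns fields $F$ of characteristic zero with three properties: $\cd F\le2$; index equals exponent over all finite extensions of $F$; and torsors under simply connected semisimple $F$-groups are trivial. Test fields have these properties, the last by Bruhat--Tits theory; see \cite[\S 1]{CGP}.

The theorem says the following. Let $X$ be a homogeneous space of a connected linear $F$-group, with connected geometric stabilizers. If $\overline F^\times\to\overline F(X)^\times$ has a Galois-equivariant retraction, then $X(F)\ne\emptyset$. Such a retraction exists when $X$ is open in a smooth variety satisfying \eqref{eqn.acyclic} over $F$, by \cite[Lemma 2.2(vii)]{BCS}.

\subsection*{Connected stabilizers}
Let $V$ be a smooth projective variety with $V(k)\ne\emptyset$, and suppose:
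\begin{itemize}
\item[(H)] $\overline V$ is an equivariant compactification of $H/S$, where $H$ is a connected linear group and $S$ is a connected subgroup.
\end{itemize}
Then $\overline V$ is unirational, so $\Pic(\overline V)$ is free of finite rank. Moreover, $\Br(\overline V)=0$ by \cite[Thm.\ 5.1]{BDH}. Thus Theorem \ref{thm.main} applies. We assume no compatibility between $H$ and the group $G$ acting on $V$.

\begin{lemm}
\label{lem.points}
Under \emph{(H)}, for every test field $F$ and every $\hG$-torsor $P$ over $F$, the twist ${}^PY$ has an $F$-point.
\end{lemm}

\begin{proof}
The twist $Y'={}^PY$ is a universal torsor over the $F$-variety $V'={}^PV$. Let $H'=\Aut^0(V')$. It preserves an ample class, so it is a connected linear $F$-group. Over $\overline F$ it receives a homomorphism from $H$, and so has a dense orbit $H'/S'$ containing $H/S$. As $S$ is connected, the finite \'etale cover $H'/S'^0\to H'/S'$ has a section over the open subset $H/S$. Its source is irreducible, so $S'$ is connected.

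The lift $\widehat{H'}$ of $H'$ to $Y'$ is an extension of $H'$ by a torus, hence connected. The preimage $X\subset Y'$ of the dense orbit is a homogeneous space of $\widehat{H'}$, with geometric stabilizer $S'$. Since $Y'$ satisfies \eqref{eqn.acyclic}, the theorem recalled above gives $X(F)\ne\emptyset$.
\end{proof}

\begin{theo}
\label{thm.homog}
Let $V$ be a smooth projective variety with $V(k)\ne\emptyset$ that satisfies \emph{(H)}. For every generically free action of a linear algebraic group $G$ on $V$,
\[ \Br_\nr(k(V)^G)\cong\Br(k)\oplus\rB_0(\hG). \]
\end{theo}

\begin{proof}
By Theorem \ref{thm.main}, pullback along $[Y/\hG]\to B\hG$ is bijective on Brauer groups. By Lemma \ref{lem.points}, every point of $B\hG$ over a test field lifts to $[Y/\hG]$. So a class on $B\hG$ is unramified if and only if its pullback is. Now apply Lemma \ref{lem.test} and \eqref{eqn.BGamma}.
\end{proof}

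This gives a single proof of \eqref{eqn.bicyclic} in the cases (1)--(3) of the Introduction, and in many more.

\begin{coro}
\label{cor.bicyclic}
In Theorem \ref{thm.homog}, let $k=\kb$ and let $G$ be finite. Suppose that every $A\in\cB_G$ either has a fixed point on $V$ or acts on $\Pic(V)$ through a cyclic group. Then \eqref{eqn.bicyclic} holds.
\end{coro}

\begin{proof}
We have $\Br([V/A])=\Ext(\hA)$, and every commuting pair in $\hG$ lies in some $\hA$ with $A\in\cB_G$. So it suffices to show that $\rB_0(\hA)=0$.

If $A$ has a fixed point, then $\hA=T\rtimes A$, and Lemma \ref{lem.split} applies. In the other case, choose generators $a$, $b$ of $A$ such that $b$ acts trivially on $T$. The preimage of $\langle b\rangle$ in $\hA$ is abelian and normal, with cyclic quotient. So Lemma \ref{lem.cyclic} applies.
\end{proof}

\subsection*{Arbitrary stabilizers}
Let $G$ and $S$ be closed subgroups of an algebraic $k$-group $\Gamma$, with $X=\Gamma/S$ geometrically connected. Put
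\[ \Pi=\{(g,s)\in G\times S\mid gs^{-1}\in\Gamma^0\}. \]
This group acts on $\Gamma^0$ by $x\mapsto gxs^{-1}$. Let $V$ be a smooth projective compactification of $\Gamma^0$, equivariant for $\Pi$ and for left translations. To obtain one, embed $\Gamma$ in some $\GL(W)$ and take an equivariant resolution of the closure of $\Gamma^0$ in $\PP(\mathrm{End}(W)\oplus k)$. Let $\widehat\Pi$ be the lift of $\Pi$ to a universal torsor of $V$.

\begin{coro}
\label{cor.cosets}
If $G$ acts generically freely on $X$, for instance if $G=1$, then
\[ \Br_\nr(k(X)^G)\cong\Br(k)\oplus\rB_0(\widehat\Pi). \]
If $\Gamma^0$ is semisimple and simply connected, one may replace $\widehat\Pi$ by $\Pi$.
\end{coro}

\begin{proof}
The projection $\Pi\to G$ is surjective. Its kernel $S\cap\Gamma^0$ acts freely on $\Gamma^0$, with quotient $X$. So $\Pi$ acts generically freely on $V$, and $k(V)^\Pi=k(X)^G$. Theorem \ref{thm.homog} gives the first assertion.

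If $\Gamma^0$ is semisimple and simply connected, then it satisfies \eqref{eqn.acyclic}. It is also geometrically rational, so the unramified classes on $[\Gamma^0/\Pi]$ vanish on $\overline{\Gamma^0}$. By Lemma \ref{lem.Br} they come from $B\Pi$. The twists of the $\Pi$-variety $\Gamma^0$ are torsors under simply connected semisimple groups, and therefore have points over test fields. We finish as in the proof of Theorem \ref{thm.homog}.
\end{proof}

\begin{exam}
\label{exa.sharp}
Admissibility cannot be omitted from \eqref{eqn.main}, nor can the connectedness of $S$ be omitted from (H). Let $k=\kb$ and let $p$ be an odd prime. Take a group $\Pi$ of order $p^5$ with $\rB_0(\Pi)\ne0$ \cite{HKK}, embedded in some $\GL_N$, and a subgroup $S$ of index $p$. Linear quotients by groups of order $p^4$ are rational \cite{CK}, so $\GL_N/S$ is rational.

The group $G=\Pi/S$ acts on $\GL_N/S$ by right translations. For a smooth projective compactification $V$, equivariant for $\GL_N\times G$, we have
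\[ \Br_\nr(k(V)^G)=\Br_\nr(k(\GL_N)^\Pi)=\rB_0(\Pi)\ne0. \]
On the other hand, $\rB_0(\hG)=0$ by Lemma \ref{lem.cyclic}.
\end{exam}

\section{Flag varieties}
\label{sec.flag}

In this section $k=\kb$. Let $V=H/Q$, with $H$ semisimple and $Q$ parabolic, and let a finite group $G$ act faithfully on $V$. The primitive generators of the nef cone form a basis $\cL$ of $\Pic(V)$, which is permuted by $G$. Hence $\rH^1(G,\Pic(V))=0$, and \eqref{eqn.basic} gives
\[ \Br([V/G])\cong\rH^2(G)/\Am(V,G). \]

\begin{lemm}
\label{lem.fixed}
For a subgroup $A\subset G$ generated by commuting elements $a$ and $b$, the following are equivalent:
\begin{itemize}
\item[(a)] $V^A\ne\emptyset$;
\item[(b)] $\hA\to A$ splits;
\item[(c)] $a$ and $b$ have commuting lifts to $\hG$;
\item[(d)] every $L\in\cL$ is linearizable for its stabilizer $A_L$ in $A$.
\end{itemize}
\end{lemm}

\begin{proof}
By Shapiro's lemma,
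\[ \rH^2(A,T(k))\cong\bigoplus_{L\in\cL/A}\rH^2(A_L,k^\times). \]
The components of the class of $\hA$ are, up to sign, the obstructions to linearizing the bundles $L$. So (b) and (d) are equivalent.

Let $\Lambda=\Z^2\to A$ be given by $a$ and $b$. Condition (c) says that the class of $\hA$ vanishes in
\[ \rH^2(\Lambda,T(k))\cong\bigoplus_{L\in\cL/A}\rH^2(\Lambda_L,k^\times). \]
The inflation maps from $A_L$ to $\Lambda_L$ are injective, since the classes are determined by their commutator pairings. So (b) and (c) are equivalent.

If (a) holds, the stabilizer in $\hA$ of a point of $Y$ above a fixed point gives a splitting. Conversely, assume (b), and let $m=|A|$. The field $F=k((s))((t))$ is a test field, and $A$ is a quotient of the Galois group over $F$ of
\[ F_m=k((s^{1/m}))((t^{1/m})). \]
The resulting $A$-torsor over $F$ lifts to $\hG$. By Lemma \ref{lem.points}, the twist of $V$ by this torsor has an $F$-point. In other words, there is an equivariant morphism $\Spec F_m\to V$. Specializing first $t^{1/m}$ and then $s^{1/m}$ to $0$, we obtain a fixed point.
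\end{proof}

\begin{theo}
\label{thm.flag}
For every faithful action of a finite group $G$ on $V=H/Q$,
\[ \Br_\nr(k(V)^G)\cong\ker\Big(\rH^2(G)/\Am(V,G)\to\bigoplus_{A\in\cB_G,\ V^A\ne\emptyset}\rH^2(A)\Big). \]
If $H$ is simple, or if $\Pic(V)$ has rank at most $3$, then also
\[ \Br_\nr(k(V)^G)\cong\ker\Big(\rH^2(G)/\Am(V,G)\to\bigoplus_{A\in\cB_G}\rH^2(A)/\Am(V,A)\Big). \]
\end{theo}

\begin{proof}
The inflation of $\beta\in\rH^2(G)$ lies in $\rB_0(\hG)$ if and only if $\beta$ vanishes on the image in $G$ of every subgroup generated by a commuting pair in $\hG$. By Lemma \ref{lem.fixed}, these images are exactly the bicyclic subgroups with a fixed point. So the first formula follows from Theorem \ref{thm.homog}.

If $H$ is simple, then $\Aut^0(V)$ is simple, and $\Aut(V)/\Aut^0(V)$ embeds in the automorphism group of its Dynkin diagram \cite{Demazure}. Under either hypothesis of the second formula, $G$ therefore acts on $\Pic(V)$ through a subgroup of $\fS_3$. The abelian subgroups of $\fS_3$ are cyclic, so Corollary \ref{cor.bicyclic} applies.
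\end{proof}

The bound on the rank is sharp. That bicyclic groups acting on tori with translations can give nonzero unramified classes was shown by Barge \cite{Barge}; the following is an instance on a flag variety.

\begin{exam}
\label{exa.P1}
Let $G=\langle a,b\rangle\cong(\Z/4\Z)^2$ act on $V=(\PP^1)^4$ by
\begin{align*}
a(x_1,x_2,x_3,x_4)&=(-x_2,\,x_1,\,-x_4,\,x_3),\\
b(x_1,x_2,x_3,x_4)&=(1/x_3,\,1/x_4,\,x_1,\,x_2).
\end{align*}
The elements $a^2$ and $b^2$ act on every factor by $x\mapsto-x$ and $x\mapsto1/x$, so they have no common fixed point. Every noncyclic subgroup of $G$ contains both of them. Hence all subgroups with a fixed point are cyclic, and the whole of $\Br([V/G])$ is unramified.

The group $\Pic(V)^G$ is generated by $\cO(1,1,1,1)$. Lift $x\mapsto-x$ and $x\mapsto1/x$ to anticommuting matrices. The commutator of the resulting lifts of $a$ and $b$ to $(k^2)^4$ is $-1$ on one factor and $1$ on the other three. So $\Am(V,G)$ has order $2$ in $\rH^2(G)=\Z/4\Z$, and
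\[ \Br_\nr(k(V)^G)\cong\Z/2\Z. \]
In particular, $V/G$ is not stably rational. Since $G$ is itself bicyclic, \eqref{eqn.bicyclic} fails.
\end{exam}

\section{Pointed rational curves}
\label{sec.M0n}

We keep $k=\kb$. In \cite[\S 8]{KT}, the unramified Brauer group of one quotient of $\overline{\cM}_{0,6}$ is shown to vanish. Allowing groups of positive dimension lets us treat all $n$ and all $G$ at once. We pass to the Grassmannian, as Florence and Reichstein do for forms of $\overline{\cM}_{0,n}$ \cite{FR}. The parity of orbits also governs a related question on fields of cross-ratios \cite{Reichstein}.

\begin{theo}
\label{thm.M0n}
Let $n\ge5$ and $G\subset\fS_n$. If all orbits of $G$ on $\{1,\dots,n\}$ have even size, while every bicyclic subgroup has an orbit of odd size, then
\[ \Br_\nr(k(\overline{\cM}_{0,n})^G)\cong\rB_0(G)\oplus\Z/2\Z. \]
In all other cases, this group is isomorphic to $\rB_0(G)$.
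\end{theo}

\begin{proof}
The group $\Gamma=(\G_m^n/\G_m)\rtimes G$ acts generically freely on $\mathrm{Gr}(2,n)$. By the Gelfand--MacPherson correspondence, its field of invariants is $k(\overline{\cM}_{0,n})^G$. The universal torsor is the punctured Pl\"ucker cone, on which a scalar matrix $\lambda$ acts by $\lambda^2$. Hence
\[ \widehat\Gamma=(\G_m^n/\mu_2)\rtimes G. \]
The character lattice $M$ of $\G_m^n/\mu_2$ is the kernel of the sum map $\Z^n\to\Z/2\Z$. For every subgroup $A\subset G$ we have $\rH^1(A,\Z^n)=0$, so
\[ \rH^1(A,M)=\mathrm{coker}\big((\Z^n)^A\to\Z/2\Z\big), \]
compatibly with restriction. This group is $\Z/2\Z$ if all orbits of $A$ have even size, and $0$ otherwise. The result follows from Theorem \ref{thm.homog} and Lemma \ref{lem.split}.
\end{proof}

\begin{exam}
Let $G$ be dihedral of order $8$. Embed it in $\fS_{10}$ by its action on the vertices of a square and on the cosets of its three subgroups of index $2$. The orbits have sizes $4$, $2$, $2$, $2$. Every abelian subgroup lies in a subgroup of index $2$, and so has a fixed point. Since $\rB_0(G)=0$ by Lemma \ref{lem.cyclic},
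\[ \Br_\nr(k(\overline{\cM}_{0,10})^G)\cong\Z/2\Z. \]
Adding further orbits of size $2$ gives a quotient $\overline{\cM}_{0,n}/G$ that is not stably rational, for every even $n\ge10$.
\end{exam}

\end{document}
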